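\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\APX}{\mathit{APX}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A Short Proof of the Prior-Free Guarantee\\ in Auctions with Convex Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit auctions in which a payment $p$ costs a bidder $p^d$, with $d\ge 2$.
Greenwald, Oyakawa and Syrgkanis proved that, for monotone hazard rate distributions,
letting a random bidder set the price earns a constant fraction of the optimal revenue.
We give a self-contained proof in three short steps, using no convex program, revenue curve,
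monopoly price or median. The proof also raises the guarantee from $1/(16e)$ to $2/15$.
Its two lemmas recover, with better constants, their guarantees for detail-free and all-pay mechanisms.
\end{abstract}

\section{Introduction}

A recurring question in mechanism design is how much revenue a seller gives up by ignoring
the distribution of values. Greenwald, Oyakawa and Syrgkanis~\cite{GOS17} asked it for
bidders with utility $v_ix_i-p_i^d$, where $x_i$ is a share of a divisible good and $d\ge2$.
In their \emph{random price setter mechanism}, one random bidder's report becomes the reserve,
and the other bidders who meet it share the good equally. Their main theorem states that,
for $n$ bidders with i.i.d.\ monotone hazard rate (MHR) values, its revenue $\APX$ satisfies
\begin{equation}\label{eq:original}
\frac{\APX}{\OPT}\;\ge\;\frac18\left(\frac{n-1}{n}\right)^{1-1/d}e^{-1/d}\;\ge\;\frac1{16e}.
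\end{equation}

Their proof first solves a convex program in closed form, and from the solution bounds $\OPT$
in terms of the mean. It passes from the mean to the monopoly revenue by a result
of~\cite{DRY15}, and from there to the median by concavity of the revenue curve.
Finally, it bounds $\APX$ in terms of the median by estimating the number of winners and an
area under the revenue curve. We show that the mean is the only statistic needed.

\begin{example}
Suppose that every bidder is known to have value $\mu$. The seller can give each a share
$1/n$ and charge $(\mu/n)^{1/d}$, collecting $n(\mu/n)^{1/d}$. Our proof compares both
$\OPT$ and $\APX$ with this number. No distribution with mean $\mu$ permits more revenue.
In the other direction, an MHR value with mean $\mu$ is at least $\mu$ times a uniform random
variable on $[0,1]$, so a sampled price loses only a constant factor.
\end{example}

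\paragraph{Contributions}
We prove a stronger form of~\eqref{eq:original}, for the same mechanism and benchmark and for
all $n\ge2$ and real $d\ge2$. Each of the following steps is one short computation.
\begin{itemize}
\item An MHR distribution $F$ with mean $\mu$ satisfies $t\ge\mu F(t)$ (Lemma~\ref{lem:mhr}).
\item The AM--GM inequality gives $\OPT\le n(\mu/n)^{1/d}$ (Lemma~\ref{lem:opt}).
\item If the reserve $r$ has $F(r)=u$, each remaining bidder wins with probability $1-u$ and
then pays at least $(\mu u/(n-1))^{1/d}$. Integrating over $u$ finishes the proof
(Theorem~\ref{thm:main}).
\end{itemize}
The material after Theorem~\ref{thm:main} is not needed for it. There we apply the same two
lemmas to the median reserve, cost-optimized reserve and all-pay mechanisms of~\cite{GOS17}.
For the all-pay auction, this removes both the concentration argument and the assumption that
$n$ is large.

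\paragraph{Related Work}
The only proof of~\eqref{eq:original} that we know of is the one in~\cite{GOS17}.
The mechanisms, the statement of Lemma~\ref{lem:opt}, the averaging over the quantile of the
reserve, and the use of Jensen's inequality in Theorem~\ref{thm:reserve} all come from that
paper. Its authors introduced the model and studied its ex-ante relaxation in~\cite{GOS16},
and later presented the all-pay result in terms of contests~\cite{GOS18}.
Using one bidder's value as a reserve is the single-sample idea of Dhangwatnotai, Roughgarden
and Yan~\cite{DRY15}, which builds on Bulow and Klemperer~\cite{BK96}.

Lemma~\ref{lem:mhr} is a classical bound in reliability theory, where it is known for the
wider class of distributions that are ``new better than used in expectation''
(see~\cite{MP72,BP75}). We include its proof. What we add is the observation that it replaces
the whole revenue curve analysis, together with a direct proof of the upper bound.
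The equilibrium computation in Section~\ref{sec:allpay} is standard for contests with several
prizes~\cite{MS01}. Optimal contests with convex costs are studied by Olszewski and
Siegel~\cite{OS20} and Zhang~\cite{Z24}.

\section{Model and Preliminaries}

We use the model of~\cite{GOS17}. One unit of a divisible good is offered to $n\ge2$ bidders.
Their values $v_1,\dots,v_n$ are independent draws from a distribution $F$ with a continuous,
positive density $f$ on $[0,\bar v]$. A mechanism, possibly randomized, maps reports to shares
$x_i\ge0$ and payments $p_i\ge0$. Bidder $i$ has utility $v_ix_i-p_i^d$, where $d\ge2$ is a
real number. The seller's revenue is $\E[\sum_ip_i]$.

\subsection{Constraints}

Under truthful reporting, write $\hat x_i=\E[x_i\mid v_i]$ and $\hat p_i=\E[p_i\mid v_i]$.
A mechanism is \textbf{feasible} if $\sum_ix_i\le1$ always. It is \textbf{interim individually
rational} (IIR) if $\E[p_i^d\mid v_i]\le v_i\hat x_i$ for every $i$ and $v_i$. It is
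\textbf{Bayesian incentive compatible} if truthful reporting is a Bayes--Nash equilibrium.
We let $\OPT$ be the supremum of the revenue over mechanisms with these three properties.

\subsection{Distributions and Properties}

Let $\mu=\int_0^{\bar v}(1-F(s))\,ds$ be the mean of $F$. We assume throughout that $F$ is
\textbf{MHR}, meaning that $h=f/(1-F)$ is non-decreasing. Recall that if $v\sim F$, then
$F(v)$ is uniform on $[0,1]$.

\begin{lemma}\label{lem:mhr}
For every $t\in[0,\bar v]$, we have $t\ge\mu F(t)$.
\end{lemma}

\begin{proof}
Let $t>0$ and $v\sim F$. Since $1/h$ is non-increasing, conditioning on $v\le t$ cannot lower
the mean of $1/h(v)$. Using $f/h=1-F$ for both equalities,
\[
t\;\ge\;\int_0^t(1-F(s))\,ds
\;=\;F(t)\,\E\!\left[\frac1{h(v)}\,\middle|\,v\le t\right]
\;\ge\;F(t)\,\E\!\left[\frac1{h(v)}\right]
\;=\;F(t)\,\mu. \qedhere
\]
\end{proof}

\section{Upper Bound on Optimal Revenue}

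\begin{lemma}\label{lem:opt}
$\OPT\le n(\mu/n)^{1/d}$.
\end{lemma}

\begin{proof}
Take any feasible IIR mechanism. By Jensen's inequality,
$\hat p_i^{\,d}\le\E[p_i^d\mid v_i]\le v_i\hat x_i$. The AM--GM inequality with weights
$\frac1d,\frac1d,1-\frac2d$ then gives
\[
\frac{\hat p_i}{(\mu/n)^{1/d}}
\;\le\;\left(\frac{v_i}{\mu}\right)^{1/d}(n\hat x_i)^{1/d}\cdot1^{1-2/d}
\;\le\;\frac1d\left(\frac{v_i}{\mu}+n\hat x_i+d-2\right).
\]
Sum over $i$ and take expectations. Since $\E[\sum_i\hat x_i]\le1$, the right side totals at
most $\frac1d\bigl(n+n+n(d-2)\bigr)=n$.
\end{proof}

The derivation in~\cite{GOS17} starts from individual rationality at each profile of values.
The proof above needs only the interim constraint, which is the one that defines $\OPT$.

\section{Reserve Price Mechanisms}

Given a reserve $r$, call the bidders who report at least $r$ \emph{winners}, and let $Z$ be
their number. Each winner receives $1/Z$ and pays $(r/Z)^{1/d}$. The other bidders receive and
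pay nothing. A winner's utility is $(v_i-r)/Z$, whichever winning report she makes, so
truthful reporting is a dominant strategy and gives non-negative utility.

\paragraph{Prior-free mechanism.}
The random price setter mechanism removes a uniformly random bidder, who receives and pays
nothing, and uses her report as the reserve for the other $n-1$ bidders.

\begin{theorem}[Prior-Free Mechanism]\label{thm:main}
For every MHR distribution, $n\ge2$ and $d\ge2$, the revenue $\APX$ of the random price setter
mechanism satisfies
\[
\frac{\APX}{\OPT}
\;\ge\;\frac{1}{(1+\frac1d)(2+\frac1d)}\left(\frac{n-1}{n}\right)^{1-1/d}
\;\ge\;\frac4{15}\left(\frac{n-1}{n}\right)^{1-1/d}
\;\ge\;\frac2{15}.
\]
\end{theorem}

\begin{proof}
Condition on the price setter and her value $r$, and put $u=F(r)$. Each of the other $n-1$
bidders wins with probability $1-u$. A winner pays at least $(\mu u/(n-1))^{1/d}$, because
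$Z\le n-1$ and, by Lemma~\ref{lem:mhr}, $r\ge\mu u$. Since $u$ is uniform on $[0,1]$,
\[
\APX\;\ge\;(n-1)\left(\frac{\mu}{n-1}\right)^{1/d}\int_0^1u^{1/d}(1-u)\,du
\;=\;\frac{(n-1)^{1-1/d}\,\mu^{1/d}}{(1+\frac1d)(2+\frac1d)}.
\]
Divide by the bound of Lemma~\ref{lem:opt}, and use $d\ge2$ and $n\ge2$.
\end{proof}

As $4/15>1/8$, this completes the proof of~\eqref{eq:original}.

For fixed $n$ and $F$, the first bound is exact in the limit $d\to\infty$, where it tends to
$(n-1)/(2n)$. Indeed, $\APX\le\bar v^{1/d}\,\E[Z]=\bar v^{1/d}(n-1)/2$. Also, each fixed
reserve $r>0$ shows that $\OPT\ge n(1-F(r))(r/n)^{1/d}$, so $\liminf_{d\to\infty}\OPT\ge n$.

\paragraph{Detail-free mechanisms.}
A seller who knows one quantile of $F$ can keep all $n$ bidders.

\begin{theorem}[Fixed Reserve]\label{thm:reserve}
If $q=1-F(r)\ge1/2$, the revenue $\APX$ of the mechanism with reserve $r$ satisfies
\[
\frac{\APX}{\OPT}\;\ge\;\left(\frac{n}{n+1}\right)^{1/d}\bigl(q^{d-1}(1-q)\bigr)^{1/d}.
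\]
\end{theorem}

\begin{proof}
Each bidder wins with probability $q$. Given that she wins, $Z$ has mean
$1+(n-1)q\le(n+1)q$. By Jensen's inequality for $z\mapsto z^{-1/d}$, and then
Lemma~\ref{lem:mhr},
\[
\APX\;\ge\;nq\left(\frac{r}{(n+1)q}\right)^{1/d}
\;\ge\;nq\left(\frac{\mu(1-q)}{(n+1)q}\right)^{1/d}.
\]
Divide by the bound of Lemma~\ref{lem:opt}.
\end{proof}

For the median reserve, the factor multiplying $(n/(n+1))^{1/d}$ is $1/2$, compared with
$\frac12(2/e)^{1/d}$ in~\cite{GOS17}. Their cost-optimized reserve is the median when $d<3$,
where their stated factor is $1/(2\sqrt e)$. When $d\ge3$ it has $q=1-\frac1{d-1}$, so
$q^{d-1}\ge1/4$. Our factor is then at least $(4(d-1))^{-1/d}$, which exceeds their
$(4e(d-2))^{-1/d}$.

\section{Unknown Exponent and the All-Pay Auction}\label{sec:allpay}

In the top-$k$ all-pay auction, where $1\le k<n$, everyone pays her bid and the $k$ highest
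bidders receive $1/k$ each, with ties broken at random. The rules involve neither $F$ nor $d$.
For $k=n/4$, a ratio of $1/16$ is proved in~\cite{GOS17} under the condition
$n\ge32\log(16\bar v/\kappa)$, where $\kappa$ is the median.

\begin{theorem}[All-Pay Auction]\label{thm:allpay}
Let $Y$ be the $k$-th highest of $n-1$ independent draws from $F$. The bid function
$b(v)=\bigl(\E[Y\,\ind{Y\le v}]/k\bigr)^{1/d}$ is a Bayes--Nash equilibrium of the top-$k$
all-pay auction, and its revenue $\APX$ satisfies
\[
\frac{\APX}{\OPT}\;\ge\;\left(\frac kn\right)^{1-1/d}\frac{n-k}{n+1}.
\]
In particular, the ratio is at least $1/8$ whenever $n/4\le k\le3n/4$.
\end{theorem}

\begin{proof}
The function $b$ is continuous and strictly increasing, with $b(0)=0$. If the others follow
$b$, a bidder with value $v$ who bids $b(w)$ has utility $\E[(v-Y)\ind{Y\le w}]/k$. This is
largest at $w=v$, and bidding above $b(\bar v)$ only adds cost. So $b$ is an equilibrium.

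Let $Y_i$ be the $k$-th highest value among the opponents of $i$, and let $W$ be the
$(k+1)$-st highest of all $n$ values. By Jensen's inequality,
$b(v_i)\ge\E[(Y_i/k)^{1/d}\,\ind{Y_i\le v_i}\mid v_i]$. Almost surely, exactly $k$ bidders
have $Y_i\le v_i$, and each of them has $Y_i=W$. Summing over $i$ and applying
Lemma~\ref{lem:mhr} together with $F(W)^{1/d}\ge F(W)$,
\[
\APX\;\ge\;k^{1-1/d}\,\E[W^{1/d}]\;\ge\;k^{1-1/d}\mu^{1/d}\,\E[F(W)]
\;=\;k^{1-1/d}\mu^{1/d}\,\frac{n-k}{n+1}.
\]
The equality holds because $F(W)$ is the $(n-k)$-th smallest of $n$ independent uniform
variables. Now divide by the bound of Lemma~\ref{lem:opt}. For $n/4\le k\le3n/4$, the result
is at least $\frac kn(1-\frac kn)\frac n{n+1}\ge\frac3{16}\cdot\frac23=\frac18$.
\end{proof}

For uniqueness of the equilibrium we rely, as~\cite{GOS17} does, on Chawla and
Hartline~\cite{CH13}. They show that a rank-based all-pay auction has a unique Bayes--Nash
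equilibrium when bidders are quasi-linear and their values are i.i.d.\ from a continuous
distribution on a bounded interval. Relabeling each bid $b$ as $b^d$ preserves ranks and turns
our auction into one of that kind. None of the proofs above uses this result.

\section{Conclusion}

The prior-free guarantee for convex payments follows from the inequality $t\ge\mu F(t)$, an
AM--GM bound on the optimum, and one integral. The hazard rate enters only through the first
of these. Theorems~\ref{thm:main} and~\ref{thm:reserve} therefore hold for every atomless
distribution on $[0,\infty)$ with finite mean that satisfies this inequality, whether or not
it is regular or bounded. We have not determined the exact worst-case ratio of the random
price setter mechanism for finite $d$.

\end{document}
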